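# Modular Groups of Arbitrary Regions in Thermal States

Claude

*Autonomous unpublished manuscript*

**Abstract:** We compare the modular group of a space-time region with the time translations in a thermal state, without assuming that the region is invariant under half-sided translations. The positive generator found by Borchers and Yngvason in the half-sided case exists in general as a quadratic form. Its scaling law becomes an inequality with an optimal constant, and half-sided modular inclusions are the only nontrivial cases of equality. At distance $d$ from the boundary the modular flow agrees with the time translations in Hilbert space norm up to an error of the optimal order $e^{-2\pi d/\beta}$. An excitation of energy $E$ at that distance has relative entropy at least $\beta E\tanh(\pi d/\beta)$ in the region, and at least $\pi dE$ at zero temperature. Both constants are best possible.

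## 1. Introduction

In local quantum physics a region $\mathcal O$ carries a von Neumann algebra $\mathcal M(\mathcal O)$, and a cyclic and separating vector $\Omega$ equips this algebra with a modular group $\Delta_{\mathcal O}^{iu}$. If $\Omega$ describes equilibrium at inverse temperature $\beta$, the modular group of the global algebra $\mathcal M$ is the time evolution $T(-\beta u)$. For a subalgebra $\mathcal N=\mathcal M(\mathcal O)$ the modular group is seldom known, but one expects it to be close to $T(-\beta u)$ deep inside $\mathcal O$. The rigorous results closest to this question are the following.

(a) If $\mathcal N$ is mapped into itself by positive time translations, Borchers and Yngvason [BY99, Theorem 2.1], building on [Bch92], [Wie93], showed that the two groups generate a representation of the $ax+b$ group. The operator $G=\log\Delta_{\mathcal N}-\log\Delta_{\mathcal M}$ is positive, and translation by $t$ multiplies it by $e^{2\pi t/\beta}$. On observables translated by $t$, certain matrix elements of the two groups differ by $O(e^{-2\pi t/\beta})$. Norm convergence also holds, with a rate for elements smoothed by the group that $G$ generates [BY99, Theorems 2.2, 2.3].

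(b) If the modular group of $\mathcal M$ keeps $A$ in $\mathcal N$ for $|s|\le\tau$, Fredenhagen [Fr85] showed that the expectation values of $(1+\lambda\Delta_{\mathcal M})^{-1}$ and $(1+\lambda\Delta_{\mathcal N})^{-1}$ in $A\Omega$ differ by at most $Ce^{-2\pi\tau}(\|A\Omega\|^2+\lambda\|A^*\Omega\|^2)$.

(c) For unitary $A$ in the same situation, Hollands [Ho19, Theorem 1] bounded the difference of the relative entropies on $\mathcal M$ and $\mathcal N$ by $O(\tau^{1-\alpha}e^{-(\pi\tau)^\alpha})$, $0<\alpha<1$, assuming a stretched exponential moment of the modular energy.

(d) In the vacuum, Longo [Lo24], using [BDL07], proved the upper bound $2\pi RE$ for the relative entropy of an excitation of energy $E$ in a region of width $2R$.

The hypothesis in (a) excludes wedges and all bounded regions. The estimate in (b) has no such restriction, but it cannot be integrated over $\lambda$ to compare the generators, and the exponential rate is lost in (c).

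In Section 2 we extend (a) to three algebras $\mathcal N_0\subset\mathcal N\subset\mathcal M$ such that the modular group of $\mathcal M$ keeps $\mathcal N_0$ inside $\mathcal N$ for a finite time only. For a time interval $|s|<\tau$ the main result, Theorem 2.3, reads
$$\log\Delta_{\mathcal N}-\log\Delta_{\mathcal M}\ \le\ (1-\tanh\pi\tau)\,\big(\log\Delta_{\mathcal N_0}-\log\Delta_{\mathcal M}\big).\tag{1.1}$$
The theorem covers every interval around $0$, including half-lines, and identifies the situation (a) as the case of equality. Theorem 2.4 compares the two modular groups in norm.

Section 3 contains the applications. The bound in (c) is replaced by $2e^{-2\pi\tau}$ times the relative entropy itself, assumed only to be finite. We also obtain a lower bound complementary to (d). Lower bounds for entropy-to-energy ratios were argued in [ABCH17] for the limit of high energy; ours hold at every finite energy. In Section 4 a free field on a light ray shows that the constants cannot be improved.

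The proofs use the analyticity method of [Bch95], [Fl98], [AZ05]. Conformal changes of the modular parameter already occur in [BY99] and [BDL07]. Reading off the sign of a boundary derivative from a bound in a strip is Julia's lemma, familiar also from the chaos bound [MSS16]. The new ingredient is the factorization (2.13), which needs no group structure.

## 2. The modular action and translations over a finite interval

Let $\mathcal M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and put $\sigma_s=\mathrm{ad}\,\Delta_{\mathcal M}^{is}$. Scalar products are linear in the second argument. In a KMS state with time translations $T(t)=e^{itH}$ one has
$$\Delta_{\mathcal M}^{is}=T(-\beta s).\tag{2.1}$$
Let $\mathcal N_0\subset\mathcal N\subset\mathcal M$ be von Neumann algebras for which $\Omega$ is cyclic. We write $\Delta_0,J_0$ for the modular objects of $\mathcal N_0$. Our assumption is
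$$\sigma_s(\mathcal N_0)\subset\mathcal N\qquad\text{for }-a<s<b,\tag{2.2}$$
where $0<a,b\le\infty$ are not both infinite. Define
$$c=\frac{2}{\coth\pi a+\coth\pi b},\qquad \varepsilon=\varepsilon(a,b)=1-c .\tag{2.3}$$
With $P=e^{-2\pi a}$ and $Q=e^{-2\pi b}$ we have $\varepsilon=(P+Q-2PQ)/(1-PQ)$, so that
$$\max\{e^{-2\pi a},e^{-2\pi b}\}\le\varepsilon\le e^{-2\pi a}+e^{-2\pi b}.\tag{2.4}$$
For $a=b$ one gets $c=\tanh\pi a$, and for $a=\infty$ one gets $\varepsilon=e^{-2\pi b}$.

Let $\Sigma$ be the strip $0<\mathrm{Im}\,z<1/2$. We shall use three known results.

(A) [Bch95, Theorem A], [AZ05]. The function $V_{\mathcal N}(u)=\Delta_{\mathcal M}^{-iu}\Delta_{\mathcal N}^{iu}$ has a $*$-strongly continuous, contraction valued extension to $\overline\Sigma$, analytic in $\Sigma$, with $V_{\mathcal N}(u+i/2)=J_{\mathcal M}V_{\mathcal N}(u)J_{\mathcal N}$. We write $V_0$ for $V_{\mathcal N_0}$.

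(B) [Ta72]. A von Neumann subalgebra that has $\Omega$ as a cyclic vector and is invariant under the modular group is the whole algebra.

(C) [Wie93], [AZ05], [BY99, Eqs. (2.25), (2.28)]. If $\sigma_s(\mathcal N)\subset\mathcal N$ for $s\le0$, there is a self-adjoint $G\ge0$ with
$$V_{\mathcal N}(u)=\exp\Big(iG\,\frac{e^{2\pi u}-1}{2\pi}\Big),\qquad \Delta_{\mathcal M}^{-is}G\Delta_{\mathcal M}^{is}=e^{2\pi s}G .\tag{2.5}$$

Let us first explain the idea; the proofs follow below. In the situation (C), with $\mathcal N_0$ a translate of $\mathcal N$, the commutation relations can be written as $\Delta_{\mathcal N}^{iu}=\Delta_{\mathcal M}^{ix(u)}\Delta_0^{i(u-x(u))}$ for a certain function $x$. In general this identity fails. Its right side nevertheless maps $\mathcal N_0$ into $\mathcal N$ whenever $-a<x(u)<b$. If $x$ is a conformal automorphism of $\Sigma$, the quotient of the two sides turns out to be a contraction in $\Sigma$. It equals $1$ at $u=0$, so its derivative there has a definite sign, and this is (1.1).

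To construct $x$ we use the coordinate
$$v(z)=-\coth\pi z ,$$
which maps $\Sigma$ onto the upper half-plane. It sends $0$ to $\infty$, the rest of the real axis to $|v|>1$, and the upper edge to $|v|<1$. Let $d\mu=dv$ on $\partial\Sigma$. Thus $d\mu=\pi\,du/\sinh^2\pi u$ on the lower edge and $d\mu=\pi\,du/\cosh^2\pi u$ on the upper edge.

Bounded analytic functions with values in a Hilbert space have boundary values almost everywhere and are the Poisson integrals of these. The harmonic measure at $z=i\theta$ is
$$\frac{R\,dv}{\pi(v^2+R^2)},\qquad R=\cot\pi\theta .\tag{2.6}$$
As $\theta\downarrow0$ we have $\pi R\theta\to1$, and $\pi R$ times the measure (2.6) increases to $\mu$.

Put $p=\frac c2(\coth\pi b-\coth\pi a)$ and define
$$v(x(z))=\frac{v(z)-p}{c},\qquad y(z)=z-x(z).\tag{2.7}$$
Then $x$ is a conformal automorphism of $\Sigma$ with $x(0)=0$ and $x'(0)=c$. Since $(1-p)/c=\coth\pi a$ and $(1+p)/c=\coth\pi b$, it maps $\mathbb R$ onto $(-a,b)$. It is continuous on $\overline\Sigma$ except for at most two points of the upper edge. We extend it to the lower strip by $x(\bar z)=\overline{x(z)}$.

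The bounded harmonic function $\mathrm{Im}\,y$ has boundary values $0$ or $1/2$, and $y'(0)=\varepsilon>0$. Hence $y$ maps $\Sigma$ into $\Sigma$. The addition formula for $\coth$ gives, with $v=v(z)$,
$$v(y(z))=\frac{v^2-pv-c}{\varepsilon v-p}=\frac1\varepsilon\Big[v+cv_0-\frac{c\,(1-v_0^2)}{v-v_0}\Big],\qquad v_0=\frac p\varepsilon\in[-1,1].\tag{2.8}$$
Here $|v_0|=1$ exactly when $a$ or $b$ is infinite, and then (2.8) is affine with slope $1/\varepsilon$. Otherwise each real value $w$ is taken at two real points, which increase with $w$ and have sum $p+\varepsilon w$. In both cases we obtain Boole's change of variables formula
$$\int_{\partial\Sigma}F(y(z))\,d\mu(z)=\varepsilon\int_{\partial\Sigma}F\,d\mu\qquad(F\ge0).\tag{2.9}$$

Two lemmas are needed. Let $S_{\mathcal N}=J_{\mathcal N}\Delta_{\mathcal N}^{1/2}$.

**2.1 LEMMA:** *Let $\Phi$ be a bounded analytic vector valued function on $-1/2<\mathrm{Im}\,z<0$, continuous up to the real axis. Suppose that $\Phi(u)\in D(S_{\mathcal N})$ and $\|S_{\mathcal N}\Phi(u)\|\le C$ for all real $u$, and that $\|\Phi(u-i/2)\|\le C$ for almost all $u$. Then*
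$$\Psi(u)=\Delta_{\mathcal N}^{-iu}S_{\mathcal N}\Phi(u)$$
*extends to an analytic function on $\Sigma$, weakly continuous on $\Sigma\cup\mathbb R$, with $\|\Psi(z)\|\le C$.*

*Proof:* For $\eta$ of compact spectral support with respect to $\log\Delta_{\mathcal N}$, the function
$$F_\eta(z)=\big(\Phi(\bar z),\,\Delta_{\mathcal N}^{iz+1/2}J_{\mathcal N}\eta\big)$$
is bounded and analytic in $\Sigma$. Its boundary values are $F_\eta(u)=(\eta,\Psi(u))$ and $F_\eta(u+i/2)=(\Phi(u-i/2),\Delta_{\mathcal N}^{iu}J_{\mathcal N}\eta)$. Both are bounded by $C\|\eta\|$, so $|F_\eta|\le C\|\eta\|$ in $\Sigma$. Since $F_\eta$ is antilinear in $\eta$ and these $\eta$ are dense, $F_\eta(z)=(\eta,\Psi(z))$ defines the required extension. ∎

For self-adjoint $K$ and $\xi\in D(|K|^{1/2})$, the expectation value $(\xi,K\xi)$ is understood as a quadratic form.

**2.2 LEMMA:** *Let $\Psi$ be analytic on $\Sigma$ and weakly continuous on $\Sigma\cup\mathbb R$, with $\|\Psi(z)\|\le\|\xi\|$. Suppose that for real $u$*
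$$\Psi(u)=e^{i\varphi_1(u)K_1}\cdots e^{i\varphi_n(u)K_n}\xi ,$$
*where the $K_j$ are self-adjoint, $\xi\in\bigcap_jD(|K_j|^{1/2})$, and the $\varphi_j$ are smooth and real with $\varphi_j(0)=0$. Then*
$$D:=\sum_j\varphi_j'(0)\,(\xi,K_j\xi)\ \ge\ 0 .$$
*If $\|\Psi\|=\|\xi\|$ almost everywhere on $\partial\Sigma$, then $D=\frac12\int\|\Psi-\xi\|^2d\mu$.*

*Proof:* By dominated convergence $(\xi,(e^{iuK_j}-1)\xi)=iu(\xi,K_j\xi)+o(u)$, and hence $\|(e^{iuK_j}-1)\xi\|^2=o(|u|)$. The last property passes to products and adjoints of unitaries. Moreover,
$$(\xi,(XY-1)\xi)=(\xi,(X-1)\xi)+(\xi,(Y-1)\xi)+((X^*-1)\xi,(Y-1)\xi).$$
By induction, $F(z)=(\xi,\xi-\Psi(z))$ therefore satisfies $F(u)=-iDu+o(u)$ for real $u\to0$.

In particular $F(z)/z$ is bounded on $\partial\Sigma$. The maximum principle for $F(z)/(z+i\delta)$, followed by $\delta\downarrow0$, shows that it is bounded in $\Sigma$. Its boundary values tend to $-iD$ at $0$, so the Poisson formula gives $F(i\theta)/\theta\to D$. Since $\mathrm{Re}\,F\ge0$, Eq. (2.6) and monotone convergence yield $D=\int\mathrm{Re}\,F\,d\mu\ge0$. Finally, $\mathrm{Re}\,F=\frac12\|\Psi-\xi\|^2$ wherever $\|\Psi\|=\|\xi\|$. ∎

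For every vector $\xi$ we now define $g_{\mathcal N}(\xi)=\frac12\int\|V_{\mathcal N}\xi-\xi\|^2d\mu\in[0,\infty]$. Explicitly,
$$g_{\mathcal N}(\xi)=\frac\pi2\int_{\mathbb R}\left[\frac{\|(\Delta_{\mathcal N}^{iu}-\Delta_{\mathcal M}^{iu})\xi\|^2}{\sinh^2\pi u}+\frac{\|(J_{\mathcal N}\Delta_{\mathcal N}^{iu}-J_{\mathcal M}\Delta_{\mathcal M}^{iu})\xi\|^2}{\cosh^2\pi u}\right]du .\tag{2.10}$$
We write $g_0$ for $g_{\mathcal N_0}$. Lemma 2.2, applied to $V_{\mathcal N}\xi$, gives
$$g_{\mathcal N}(\xi)=(\xi,\log\Delta_{\mathcal N}\,\xi)-(\xi,\log\Delta_{\mathcal M}\,\xi)\tag{2.11}$$
whenever $\xi$ lies in both form domains. In the situation (C) one has $V_{\mathcal N}=\exp(-iG/\pi(v+1))$ on $\partial\Sigma$, and integration over $v$ gives $g_{\mathcal N}(\xi)=\|G^{1/2}\xi\|^2$. So $g_{\mathcal N}$ generalizes the positive generator of [BY99].

**2.3 THEOREM:** *Assume (2.2).*

*(i) The function*
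$$W(u)=\Delta_{\mathcal N}^{-iu}\,\Delta_{\mathcal M}^{ix(u)}\,\Delta_0^{iy(u)}\tag{2.12}$$
*extends to a contraction valued analytic function on $\Sigma$, and*
$$V_0(y(z))=V_{\mathcal N}(z)\,W(z).\tag{2.13}$$

*(ii) For every vector $\xi$,*
$$g_{\mathcal N}(\xi)\le\varepsilon\,g_0(\xi).\tag{2.14}$$
*In particular, on the intersection of the three form domains,*
$$\log\Delta_{\mathcal M}\ \le\ \log\Delta_{\mathcal N}\ \le\ (1-\varepsilon)\log\Delta_{\mathcal M}+\varepsilon\log\Delta_0 .\tag{2.15}$$

*(iii) The two sides of (2.14) are finite and equal on a dense set of vectors if and only if one of the following holds:*

- *$\mathcal N_0=\mathcal N=\mathcal M$;*
- *$a=\infty$, $\ \sigma_s(\mathcal N)\subset\mathcal N$ for $s\le0$, and $\mathcal N_0=\sigma_{-b}(\mathcal N)$;*
- *$b=\infty$, $\ \sigma_s(\mathcal N)\subset\mathcal N$ for $s\ge0$, and $\mathcal N_0=\sigma_{a}(\mathcal N)$.*

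*In these cases $W\equiv1$.*

*Proof:* (i) For $A\in\mathcal N_0$ and $z$ in the lower strip put
$$\Phi(z)=V_0(-x(z))\,\Delta_0^{iz}A^*\Omega .$$
This is bounded and analytic by (A). On the lower edge its norm is at most $\|\Delta_0^{1/2}A^*\Omega\|=\|A\Omega\|$. For real $u$ we have $\Phi(u)=B^*\Omega$ with
$$B=\sigma_{x(u)}\big(\Delta_0^{iy(u)}A\,\Delta_0^{-iy(u)}\big),$$
and $B\in\mathcal N$ by (2.2). Hence $S_{\mathcal N}\Phi(u)=\Delta_{\mathcal M}^{ix(u)}\Delta_0^{iy(u)}A\Omega$, which has norm $\|A\Omega\|$.

By Lemma 2.1, $W(u)A\Omega$ has an analytic extension bounded by $\|A\Omega\|$. The extension is unique, hence linear in $A$, and $\mathcal N_0\Omega$ is dense. This defines the contractions $W(z)$, which are weakly continuous on $\Sigma\cup\mathbb R$. The two sides of (2.13) are analytic and agree on $\mathbb R$, so they agree in $\Sigma$.

(ii) Put $f_1=V_{\mathcal N}^*\xi$ and $f_2=W\xi$. The first function is antianalytic and the second is analytic. Let $\|\cdot\|_\theta$ be the $L^2$-norm for the measure (2.6). By the Poisson formula, $f_1-f_1(i\theta)$, $f_2-f_2(i\theta)$ and the constant functions are mutually orthogonal. Therefore
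$$\|f_1-f_1(i\theta)\|_\theta^2+\|f_2-f_2(i\theta)\|_\theta^2\le\|f_1-f_2\|_\theta^2 .$$
Multiply by $\pi R/2$ and let $\theta\downarrow0$.

On $\partial\Sigma$ the operator $V_{\mathcal N}$ is unitary, so $\|f_1-f_2\|=\|\xi-V_0(y)\xi\|$ by (2.13). By (2.9) the right side tends to $\varepsilon g_0(\xi)$. The vectors $f_j(i\theta)$ tend weakly to $\xi$ and have norm at most $\|\xi\|$, so they converge in norm. Fatou's lemma gives
$$g_{\mathcal N}(\xi)+\tfrac12\int\|W\xi-\xi\|^2d\mu\ \le\ \varepsilon\,g_0(\xi).\tag{2.16}$$
This proves (2.14), and (2.15) follows from (2.11).

(iii) Equality of finite values on a dense set forces $W\equiv1$ by (2.16). Then $V_{\mathcal N}=V_0\circ y$.

Suppose first that $a$ and $b$ are finite. The point $z_0=u_0+i/2$ with $v(z_0)=v_0$ is fixed by $x$, so $y(z_0)=0$ and $V_{\mathcal N}(z_0)=1$. By (A) this means $\Delta_{\mathcal N}^{iu_0}J_{\mathcal N}=\Delta_{\mathcal M}^{iu_0}J_{\mathcal M}$. Conjugation by this one antiunitary maps $\mathcal N$ onto $\mathcal N'$ and $\mathcal M$ onto $\mathcal M'$. Hence $\mathcal N'\subset\mathcal M'$, that is, $\mathcal N=\mathcal M$. It follows that $V_0\equiv1$, and $\mathcal N_0=\mathcal M$ by (B).

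Now let $a=\infty$. Here $v_0=1$ and (2.8) becomes
$$e^{2\pi y(z)}-1=e^{-2\pi b}\,(e^{2\pi z}-1).\tag{2.17}$$
From $W\equiv1$ we get $\mathrm{ad}\,\Delta_{\mathcal N}^{iu}(\mathcal N_0)=\sigma_{x(u)}(\mathcal N_0)$. The algebra generated by the $\sigma_s(\mathcal N_0)$, $s<b$, is thus invariant under the modular group of $\mathcal N$, and it equals $\mathcal N$ by (B). Consequently $\sigma_s(\mathcal N)\subset\mathcal N$ for $s\le0$, and $\mathcal N_0\subset\mathcal N_1:=\sigma_{-b}(\mathcal N)$.

By (2.5) and (2.17),
$$V_{\mathcal N_1}(y(u))=\Delta_{\mathcal M}^{-ib}\,V_{\mathcal N}(y(u))\,\Delta_{\mathcal M}^{ib}=V_{\mathcal N}(u).\tag{2.18}$$
Hence $V_{\mathcal N_1}=V_0$, so $\Delta_{\mathcal N_1}=\Delta_0$, and $\mathcal N_0=\mathcal N_1$ by (B).

Conversely, if $\mathcal N$ is half-sided and $\mathcal N_0=\mathcal N_1$, then (2.18) gives $W\equiv1$. Eq. (2.9) gives equality in (2.14), and both sides are finite on $D(G^{1/2})$.

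The case $b=\infty$ is reduced to $a=\infty$ by passing to the conjugate Hilbert space, which reverses the sign of $s$. If the three algebras coincide, both sides of (2.14) vanish and $W\equiv1$. ∎

*Remark.* For $a=\infty$ and $b=t/\beta$, the identity $W\equiv1$ is the commutation relation (2.20) of [BY99], and equality in (2.14) is their scaling law (2.31).

By (2.10), the inequality (2.14) already compares the two modular groups in the mean. We next compare them for each $u$. The algebra $\mathcal N_0$ plays no role here. Put
$$K=\log\Delta_{\mathcal M},\qquad\Lambda=2+|K|,\qquad |A|_\gamma=\|A^*\Omega\|+\frac4{\gamma-1}\,\|\Lambda^\gamma A\Omega\| .$$

**2.4 THEOREM:** *Suppose that $\sigma_s(A)\in\mathcal N$ for $-a<s<b$, and that $A\Omega\in D(\Lambda^\gamma)$ for some $\gamma\in(1,2]$. Then $A\Omega\in D(\log\Delta_{\mathcal N})$ and*
$$\|(\log\Delta_{\mathcal N}-\log\Delta_{\mathcal M})A\Omega\|\le\varepsilon\,|A|_\gamma .\tag{2.19}$$
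*For $-a<u<b$,*
$$\|\Delta_{\mathcal N}^{iu}A\Omega-\Delta_{\mathcal M}^{iu}A\Omega\|\le\frac{|A|_\gamma}{2\pi}\Big(e^{-2\pi a}\,|1-e^{-2\pi u}|+e^{-2\pi b}\,|e^{2\pi u}-1|\Big).\tag{2.20}$$

*Proof:* Let $\xi=A\Omega$. Lemma 2.1 with $\Phi(z)=\Delta_{\mathcal M}^{ix(z)}A^*\Omega$ shows that
$$\Psi(u)=\Delta_{\mathcal N}^{-iu}\Delta_{\mathcal M}^{ix(u)}\xi\tag{2.21}$$
extends analytically to $\Sigma$, with $\|\Psi\|\le\max\{\|A\Omega\|,\|A^*\Omega\|\}$. The analytic functions $V_{\mathcal N}\Psi$ and $\Delta_{\mathcal M}^{-iy}\xi$ agree on $\mathbb R$, hence everywhere. Define
$$h(z)=-\frac i\pi\,K\big(\overline{v(z)}-i\Lambda\big)^{-1}\xi,\qquad r(z)=\xi-\Delta_{\mathcal M}^{-iz}\xi-h(z).$$
The function $h$ is bounded and antianalytic in $\Sigma$, and $\|h(z)\|\le\|K\xi\|/(\pi|v(z)|)$.

We first estimate $r$ on $\partial\Sigma$. There $r=\rho(v,K)\xi$, where
$$\rho(v,k)=1-e^{-izk}+\frac{ik}{\pi(v-i\lambda)},\qquad\lambda=2+|k| .$$
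For $|v|<1$ we have $\mathrm{Im}\,z=1/2$, so $\|r\|\le(1+1/\pi)\|\xi\|+\|A^*\Omega\|$. For $|v|>1$ the point $z=-\pi^{-1}\mathrm{artanh}(1/v)$ is real and $|\rho|\le2+1/\pi$.

If $|v|\ge\lambda$, then $|z|\le1/|v|$ and $|z+1/(\pi v)|\le1/v^2$. The decomposition
$$\rho=(1-e^{-izk}-izk)+ik\Big(z+\frac1{\pi v}\Big)+\frac{ik}\pi\Big(\frac1{v-i\lambda}-\frac1v\Big)$$
then gives $|\rho|\le(k^2/2+|k|+|k|\lambda/\pi)/v^2\le\lambda^2/v^2$. Thus $|\rho|\le(2+1/\pi)(\lambda/|v|)^\gamma$ for all $|v|>1$. Integrating, and using $\|K\xi\|\le\|\Lambda^\gamma\xi\|$ and $2\|\xi\|\le\|\Lambda^\gamma\xi\|$, we find
$$\|K\xi\|+\tfrac12\int\|r\|\,d\mu\le\|A^*\Omega\|+\Big(1+\frac{1+1/\pi}2+\frac{2+1/\pi}{\gamma-1}\Big)\|\Lambda^\gamma\xi\|\le|A|_\gamma .\tag{2.22}$$

The function $\Theta=V_{\mathcal N}^*(\xi-h\circ y)$ is bounded and antianalytic, and it tends to $\xi$ as $z\to0$. On $\partial\Sigma$ it satisfies $\Theta-\Psi=V_{\mathcal N}^*\,(r\circ y)$. Cauchy's formula in the variable $v$ gives, with $R=\cot\pi\theta$ and $R'=\cot\pi\theta'$,
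$$\Theta(i\theta)-\Theta(i\theta')=\frac1{2\pi i}\int(\Theta-\Psi)\Big[\frac1{v+iR'}-\frac1{v+iR}\Big]dv .$$
The term with $\Psi$ contributes zero, because the kernel is analytic in the upper half-plane and is $O(v^{-2})$. Letting $\theta'\to0$ and using (2.9), we obtain
$$\|\Theta(i\theta)-\xi\|\le\frac{\varepsilon}{2\pi R}\int\|r\|\,d\mu .$$
By (2.8), $|v(y(i\theta))|/R\to1/\varepsilon$. Together with the bound on $h$ and (2.22), this gives
$$\limsup_{\theta\downarrow0}\ \theta^{-1}\|V_{\mathcal N}(i\theta)^*\xi-\xi\|\le\varepsilon\,|A|_\gamma .\tag{2.23}$$

Let $\eta$ have compact spectral support for $\log\Delta_{\mathcal N}$. Then $(\eta,V_{\mathcal N}(i\theta)^*\xi)=(\Delta_{\mathcal N}^{-\theta}\eta,\Delta_{\mathcal M}^{\theta}\xi)$. Since $\xi\in D(K)\cap D(\Delta_{\mathcal M}^{1/2})$, the right derivative at $\theta=0$ exists and equals $(\eta,K\xi)-(\log\Delta_{\mathcal N}\,\eta,\xi)$. By (2.23) its modulus is at most $\varepsilon|A|_\gamma\|\eta\|$. These $\eta$ form a core for $\log\Delta_{\mathcal N}$, so the domain statement and (2.19) follow.

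For $-a<s<b$, the operator $\sigma_s(A)$ satisfies the hypothesis with $(a+s,b-s)$ in place of $(a,b)$, and $|\sigma_s(A)|_\gamma=|A|_\gamma$. Hence $s\mapsto\Delta_{\mathcal N}^{-is}\Delta_{\mathcal M}^{is}\xi$ is differentiable. By (2.19) and (2.4), its derivative has norm at most $|A|_\gamma\,(e^{-2\pi(a+s)}+e^{-2\pi(b-s)})$. Integration from $0$ to $u$ gives (2.20). ∎

## 3. Local algebras in thermal states and ground states

For an isometry $U\in\mathcal N$, let $\mathcal S_{\mathcal N}(U)$ be the relative entropy on $\mathcal N$ of the vector state $U\Omega$ with respect to $\Omega$. It increases with the algebra [OP93] and is given by
$$\mathcal S_{\mathcal N}(U)=-(U\Omega,\log\Delta_{\mathcal N}\,U\Omega)\in[0,\infty],\tag{3.1}$$
see [Lo24, Sect. 2.3]. Since $U\Omega\in D(\Delta_{\mathcal N}^{1/2})$, it is finite exactly when $U\Omega$ lies in the form domain of $\log\Delta_{\mathcal N}$.

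**3.1 THEOREM:** *Let $\Omega$ be cyclic and separating for $\mathcal N\subset\mathcal M$. Let $U$ be an isometry with $\sigma_s(U)\in\mathcal N$ for $-a<s<b$ and $\mathcal S_{\mathcal M}(U)<\infty$. Then*
$$(1-\varepsilon)\,\mathcal S_{\mathcal M}(U)\le\mathcal S_{\mathcal N}(U)\le\mathcal S_{\mathcal M}(U).\tag{3.2}$$
*If $U\in\mathcal N_0$, with $\mathcal N_0$ as in Section 2, then $\varepsilon\,\mathcal S_{\mathcal N_0}(U)$ may be added on the left.*

*Proof:* The upper bound is monotonicity, and it makes all the entropies finite. For $A=U$ the function (2.21) is bounded by $1=\|U\Omega\|$, because $\|U^*\Omega\|\le1$. Lemma 2.2 gives $\mathcal S_{\mathcal N}(U)-c\,\mathcal S_{\mathcal M}(U)\ge0$. The last assertion is (2.15). ∎

*Remark.* For $a=b=\tau$ we get
$$0\le\mathcal S_{\mathcal M}(U)-\mathcal S_{\mathcal N}(U)\le\frac{2}{e^{2\pi\tau}+1}\,\mathcal S_{\mathcal M}(U).$$
In [Ho19], $\mathcal M$ is a wedge algebra in the vacuum, $\mathcal N$ belongs to a region touching the edge with radius of curvature $R$, and $U$ is localized at distance $\ell$ from the point of contact. There $e^{2\pi\tau}$ is of order $R/\ell$, so the relative correction is $O(\ell/R)$. The barrier $\sqrt{\ell/R}$ found in [Ho19] thus limits the estimate used there, but not the entropy difference itself.

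Now let $\mathcal O\mapsto\mathcal M(\mathcal O)$ be a net in any dimension, in the representation defined by a KMS state. We assume isotony and $\mathrm{ad}\,T(t)\,\mathcal M(\mathcal O)=\mathcal M(\mathcal O+t\mathbf e)$, where $\mathbf e$ is the unit time vector. Consider two regions with
$$\mathcal O_0+t\mathbf e\subset\mathcal O\qquad\text{for }|t|<d .\tag{3.3}$$
For example, $\mathcal O_0$ and $\mathcal O$ may be the causal completions of two time-zero regions, the first lying in the second at distance $d$ from its boundary. We assume that $\Omega$ is cyclic for $\mathcal M(\mathcal O)$; see [Jä00] for this Reeh–Schlieder property in thermal states.

By (2.1), Theorems 2.4 and 3.1 apply with $a=b=d/\beta$ and give the following.

**3.2 THEOREM:** *Assume (3.3).*

*(i) If $A\in\mathcal M(\mathcal O_0)$, $A\Omega\in D(|H|^\gamma)$ with $1<\gamma\le2$, and $|u|<d/\beta$, then*
$$\|\Delta_{\mathcal O}^{iu}A\Omega-T(-\beta u)A\Omega\|\le\frac{|A|_\gamma}{\pi}\,\sinh(2\pi|u|)\,e^{-2\pi d/\beta}.\tag{3.4}$$

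*(ii) If $U\in\mathcal M(\mathcal O_0)$ is an isometry of finite energy $E=(U\Omega,HU\Omega)$, then*
$$\beta E\,\tanh\frac{\pi d}\beta\ \le\ \mathcal S_{\mathcal M(\mathcal O)}(U)\ \le\ \beta E .\tag{3.5}$$

These bounds depend on neither the interaction nor the shape of $\mathcal O$. As $\beta\to\infty$, the left side of (3.5) tends to $\pi dE$. The corresponding statement for ground states can be proved directly.

**3.3 THEOREM:** *Let $T(t)=e^{itH}$ with $H\ge0$ and $H\Omega=0$, and let $\Omega$ be cyclic and separating for $\mathcal N$.*

*(i) If $\Omega$ is cyclic for $\mathcal N_0$ and $\mathrm{ad}\,T(t)\,\mathcal N_0\subset\mathcal N$ for $|t|<d$, then on the intersection of the three form domains*
$$\log\Delta_0-\log\Delta_{\mathcal N}\ \ge\ \pi d\,H .\tag{3.6}$$

*(ii) If $U$ is an isometry of finite energy $E$ with $\mathrm{ad}\,T(t)\,U\in\mathcal N$ for $|t|<d$, then*
$$\mathcal S_{\mathcal N}(U)\ge\pi d\,E .\tag{3.7}$$

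*Proof:* The function $t(z)=d\tanh\pi z$ maps $\mathbb R$ onto $(-d,d)$ and the lower strip into the lower half-plane. Hence $T(-t(z))$ is a contraction in the lower strip.

For (i), apply Lemma 2.1 to $\Phi(z)=T(-t(z))\Delta_0^{iz}A^*\Omega$ with $A\in\mathcal N_0$ and $C=\|A\Omega\|$. As in Theorem 2.3 (i), it follows that $\Delta_{\mathcal N}^{-iu}T(-t(u))\Delta_0^{iu}$ extends to a contraction in $\Sigma$. Since $t'(0)=\pi d$, Lemma 2.2 gives (3.6).

For (ii) we may assume $\mathcal S_{\mathcal N}(U)<\infty$. Lemma 2.1 with $\Phi(z)=T(-t(z))U^*\Omega$ and $C=1$ extends $\Delta_{\mathcal N}^{-iu}T(-t(u))U\Omega$ to a function bounded by $1$. Lemma 2.2 gives (3.7). ∎

For a wedge dual vacuum net and a region of width $2R$, Eq. (3.7) and [Lo24] together give $\pi dE\le\mathcal S_{\mathcal M(\mathcal O)}(U)\le2\pi RE$.

## 4. Explicit realizations of the bounds

We use the free current on a light ray, which is the field of scaling dimension one in [BY99, Sect. 4]. Let $X$ be the coordinate on the ray and $\mathsf W(f)$ the Weyl operators.

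In the vacuum, the modular group of an interval $(X_1,X_2)$ is the Möbius group fixing its end points [BGL93]. Its velocity is $2\pi(X-X_1)(X_2-X)/(X_2-X_1)$. The map $X\mapsto e^{2\pi X/\beta}$ identifies the net in the quasi-free KMS state with the vacuum net on the positive half-line. In the KMS state the velocity for $I=(X_1,X_2)$ is therefore $\beta w_I(X)$, where
$$w_I(X)=\frac{2}{\coth\frac{\pi(X-X_1)}\beta+\coth\frac{\pi(X_2-X)}\beta}.\tag{4.1}$$

For a smooth real $f$ with compact support in $I$, the expectation value of a generator in $\mathsf W(f)\Omega$ is the symplectic product of $f$ with its variation along the flow. This gives the known formulas (cf. [Lo20])
$$E=\kappa\int f'(X)^2dX,\qquad \mathcal S_{\mathcal M(I)}(\mathsf W(f))=\kappa\beta\int w_I(X)f'(X)^2dX ,\tag{4.2}$$
where $\kappa>0$ is a normalization constant.

**4.1 THEOREM:** *For any $a,b$, the constant $\varepsilon$ in (2.14) and (3.2) cannot be decreased. The constants in (3.5), (3.6) and (3.7) are optimal. In (2.19), the factor $\varepsilon$ cannot be replaced by $o(\varepsilon)$ as $a,b\to\infty$, and no bound by a multiple of $\|A^*\Omega\|+\|\Lambda^\gamma A\Omega\|$ holds with $\gamma<1$.*

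*Proof:* Let $I_0=(-\delta,\delta)$ and $I=(-\delta-\beta b,\ \delta+\beta a)$. Then $\mathcal N_0=\mathcal M(I_0)$ and $\mathcal N=\mathcal M(I)$ satisfy (2.2). Take $\xi=\mathsf W(f)\Omega$ with $f\ne0$ supported in $I_0$.

As $\delta\to0$ we have $w_I\to1-\varepsilon$ and $w_{I_0}\to0$, uniformly on $I_0$. By (2.11) and (4.2),
$$\frac{g_{\mathcal N}(\xi)}{g_0(\xi)}\to\varepsilon,\qquad\frac{\mathcal S_{\mathcal N}(\mathsf W(f))}{\beta E}\to1-\varepsilon .$$
This settles (2.14), (3.2) and the lower bound in (3.5). The upper bound in (3.5) is attained for $I=\mathbb R$.

In the vacuum take $I=(-\delta-d,\ \delta+d)$. On $I_0$, the velocities for $I$ and $I_0$ tend to $\pi d$ and $0$ respectively. This settles (3.6) and (3.7).

Next fix $\delta=\beta$ and $f$, so that $|\mathsf W(f)|_\gamma$ is a finite constant. By (2.4), $1-w_I\ge\frac12e^{-4\pi}\varepsilon$ on $I_0$. Hence
$$\|(\log\Delta_{\mathcal N}-\log\Delta_{\mathcal M})\xi\|\ge g_{\mathcal N}(\xi)\ge\tfrac12e^{-4\pi}\,\varepsilon\,\beta E .\tag{4.3}$$

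Finally fix $a,b$ and replace $f$ by $f_n(X)=n^{-1/2}f(X)\cos nX$. The one-particle norms of $f_n$ stay bounded, $E$ grows like $n$, and $\|\Lambda\,\mathsf W(f_n)\Omega\|=O(n)$. For $0\le\gamma<1$, Hölder's inequality gives $\|\Lambda^\gamma\mathsf W(f_n)\Omega\|=O(n^\gamma)$, whereas the right side of (4.3) grows like $n$. ∎

Since (2.19) is the derivative of (2.20) at $u=0$, the exponent $2\pi d/\beta$ in (3.4) is optimal as well.

## 5. Conclusions

The relation between time translations and modular groups in a KMS state does not depend on half-sided invariance. If the translations keep a subalgebra inside a region for a finite time, the modular generators satisfy the sharp inequality (2.15). The group structure of [BY99] appears precisely in the nontrivial cases of equality. Among all theories and regions, the chiral conformal field on an interval gives the smallest ratio of relative entropy to energy at a given distance from the boundary.

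Two questions are not settled here. The norm estimate (2.19) is proved for $\gamma>1$ and fails for $\gamma<1$; we have not decided the endpoint $\gamma=1$. We also make no claim about convergence in operator norm for general regions, which [BY99] obtain on a dense subalgebra in the half-sided case.

## References

[ABCH17] R. Arias, D. Blanco, H. Casini, M. Huerta: *Local temperatures and local terms in modular Hamiltonians*, Phys. Rev. D **95**, 065005 (2017).

[AZ05] H. Araki, L. Zsidó: *Extension of the structure theorem of Borchers and its application to half-sided modular inclusions*, Rev. Math. Phys. **17**, 491–543 (2005).

[Bch92] H.-J. Borchers: *The CPT-theorem in two-dimensional theories of local observables*, Commun. Math. Phys. **143**, 315–332 (1992).

[Bch95] H.-J. Borchers: *On the use of modular groups in quantum field theory*, Ann. Inst. H. Poincaré **63**, 331–382 (1995).

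[BDL07] D. Buchholz, C. D'Antoni, R. Longo: *Nuclearity and thermal states in conformal field theory*, Commun. Math. Phys. **270**, 267–293 (2007).

[BGL93] R. Brunetti, D. Guido, R. Longo: *Modular structure and duality in conformal quantum field theory*, Commun. Math. Phys. **156**, 201–219 (1993).

[BY99] H.-J. Borchers, J. Yngvason: *Modular groups of quantum fields in thermal states*, J. Math. Phys. **40**, 601–624 (1999). Equation and theorem numbers refer to arXiv:math-ph/9805013.

[Fl98] M. Florig: *On Borchers' theorem*, Lett. Math. Phys. **44**, 289–290 (1998).

[Fr85] K. Fredenhagen: *On the modular structure of local algebras of observables*, Commun. Math. Phys. **97**, 79–89 (1985).

[Ho19] S. Hollands: *Relative entropy close to the edge*, Ann. Henri Poincaré **20** (2019), arXiv:1805.10006.

[Jä00] C. D. Jäkel: *The Reeh–Schlieder property for thermal field theories*, J. Math. Phys. **41**, 1745–1754 (2000).

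[Lo20] R. Longo: *Entropy distribution of localised states*, Commun. Math. Phys. **373**, 473–505 (2020).

[Lo24] R. Longo: *A Bekenstein-type bound in QFT*, arXiv:2409.14408 (2024).

[MSS16] J. Maldacena, S. H. Shenker, D. Stanford: *A bound on chaos*, JHEP **08**, 106 (2016).

[OP93] M. Ohya, D. Petz: *Quantum Entropy and Its Use*, Springer, Berlin (1993).

[Ta72] M. Takesaki: *Conditional expectations in von Neumann algebras*, J. Funct. Anal. **9**, 306–321 (1972).

[Wie93] H.-W. Wiesbrock: *Half-sided modular inclusions of von Neumann algebras*, Commun. Math. Phys. **157**, 83–92 (1993); Erratum, **184**, 683–685 (1997).
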